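\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\renewcommand{\H}{\mathrm{H}}
\renewcommand{\theenumi}{\alph{enumi}}
\newcommand{\Osh}{\mathcal{O}}
\newcommand{\Ish}{\mathcal{I}}
\newcommand{\Fsh}{\mathcal{F}}
\newcommand{\Gsh}{\mathcal{G}}
\newcommand{\ii}{\operatorname{i}}
\newcommand{\amp}{\operatorname{amp}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\tw}[1]{\langle #1\rangle}

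\begin{document}

\title[Effective bounds for cup-product maps]{Effective bounds for cup-product maps on abelian varieties in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(L,M)$ be a pair of line bundles satisfying the pair index condition on a $g$-dimensional abelian variety, and let $E$ and $F$ be vector bundles. Grieve proved that the cup-product maps determined by translates of $L^n\otimes E$ and $M^n\otimes F$ are nonzero and surjective for $n\gg 0$. We give a sharp explicit bound for $n$, valid for all vector bundles and in all characteristics. It involves a basepoint-freeness threshold, which we determine from the degrees of abelian subvarieties up to a factor $15\log(g+1)$. In positive characteristic this rests on a Frobenius argument and on a bound, with constants independent of $g$, for the multiplicities of subvarieties.
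\end{abstract}

\maketitle

\section{Introduction}

Fix an abelian variety $X$ of dimension $g\geq 1$ over an algebraically closed field. A line bundle $L$ with $\chi(L)\neq 0$ has cohomology in a single degree $\ii(L)$. A pair $(L,M)$ satisfies the \emph{pair index condition} of N. Grieve \cite{Gri} if $L$, $M$, and $L\otimes M$ have nonzero Euler characteristic and $\ii(L\otimes M)=\ii(L)+\ii(M)$. Such a pair, two vector bundles $E$ and $F$, and a point $x\in X$ give rise to cup-product maps
\begin{multline}\label{cup}
\H^{\ii(L)}(X,T_x^*(L^n\otimes E))\otimes \H^{\ii(M)}(X,M^n\otimes F)\\
\xrightarrow{\ \cup\ }\H^{\ii(L\otimes M)}(X,T_x^*(L^n\otimes E)\otimes M^n\otimes F),
\end{multline}
where $T_x$ is translation by $x$. We begin with what is known about them.

For ample $L$ and $M$ they are multiplication maps of global sections. Effective surjectivity theorems for algebraically equivalent ample line bundles go back to D. Mumford \cite{MumQ} and S. Koizumi \cite{Koi}. G. Pareschi and M. Popa extended them to semi-homogeneous bundles \cite{PP}. Z. Jiang and Pareschi \cite{JP} then showed that, for proportional ample classes, surjectivity is governed by one real number, the \emph{basepoint-freeness threshold}; see also \cite{Cau} and \cite{AP}. Over $\CC$, A. Ito \cite{Ito} and Jiang \cite{Jia} bounded this threshold by the degrees of abelian subvarieties. Their proofs use Nadel vanishing, and we know of no earlier bound of this kind in positive characteristic.

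For arbitrary indices, the main result of \cite{Gri}, Theorem 3.3 there, says that the maps \eqref{cup} are nonzero and surjective for all $x$ once $n$ is large enough. It holds in every characteristic but gives no value of $n$. The examples in \cite[\S 7.1]{Gri} show that no value depending only on $g$ can work, even when $E=F=\Osh_X$.

\subsection{Main problem}
\begin{problem}\label{prob}
Assume that $(L,M)$ satisfies the pair index condition.
\begin{enumerate}
\item How large must $n$ be, in terms of $E$ and $F$, for all the maps \eqref{cup} to be nonzero and surjective?
\item Can the dependence on $L$ and $M$ be read from intersection numbers, in every characteristic?
\end{enumerate}
\end{problem}

\subsection{Summary of results and organization of paper}
In \S\ref{sec:index} we attach to $(L,M)$ an ample rational class $h$, the \emph{parallel sum} of $L$ and $M$. Let $\beta$ be its basepoint-freeness threshold. Our main result, Theorem \ref{main}, answers Problem \ref{prob} (a). It says that the maps \eqref{cup} are nonzero and surjective, for all $x$, as soon as
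$$n(n-r-\beta)>\frac{r(r+2\beta)}{\mu}\qquad\text{and}\qquad n>\frac{2r}{\mu}.$$
Here $r$ measures the regularity of $E$, $F$, and their duals, and $\mu$ is a root of a Hilbert polynomial of $L\otimes M$. Examples in \S\ref{sec:ex} show that each inequality is sharp. The theorem follows from a criterion, Theorem \ref{crit}, in which no powers are taken.

Theorem \ref{thr} addresses Problem \ref{prob} (b). It says that, in every characteristic,
$$\nu\leq\beta\leq 15\log(g+1)\,\nu,\qquad\text{where}\quad \nu=\sup_B\chi(h|_B)^{-1/\dim B}$$
and $B$ runs over the nonzero abelian subvarieties of $X$. Over $\CC$, Jiang's theorem \cite{Jia} gives the better estimate $\beta\leq 2e\nu$, so the new case is that of positive characteristic. There we have not been able to decide whether the logarithm can be replaced by a constant.

The results are stated in \S\ref{sec:results} and proved in \S\S\ref{sec:mult}--\ref{sec:proof}.

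\subsection{Other notation and conventions}
Subvarieties are closed and integral, and vector bundles have positive rank. A \emph{rational} or \emph{real class} is an element of $\mathrm{N}^1(X)_\QQ$ or $\mathrm{N}^1(X)_\RR$. We write $[L]$ for the class of $L$, put $\chi(\xi)=(\xi^g)/g!$, and call $\xi$ \emph{non-degenerate} if $\chi(\xi)\neq0$. The group law is $m$, multiplication by $b$ is $[b]$, and $\xi\boxtimes\eta=p_1^*\xi+p_2^*\eta$. The ideal sheaves of the origin and of the diagonal are $\Ish_0$ and $\Ish_\Delta$. The letter $e$ is the base of the natural logarithm.

We use the following facts from \cite[\S\S 16, 20, 21]{Mum}. A rational class $\xi$ is determined by $\phi_\xi\in\Hom(X,\widehat X)_\QQ$, which is invertible exactly when $\xi$ is non-degenerate. If $h$ is rational and ample, then $\phi_h^{-1}\phi_\xi$ generates a product of totally real fields, and its eigenvalues are the roots of $t\mapsto\chi(th-\xi)$. The index $\ii(\xi)$ is the number of negative roots, counted with multiplicity. It is locally constant on non-degenerate classes, and it is zero exactly on the ample ones.

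\section{Index conditions and parallel sums}\label{sec:index}

\subsection{Amplitude}
For a nonzero coherent sheaf $\Fsh$ on $X$ put
$$\amp\Fsh=\max\{j:\H^j(X,\Fsh\otimes\alpha)\neq0\text{ for some }\alpha\in\Pic^0(X)\}.$$
By base change, this is the top degree of the Fourier--Mukai transform $\Phi(\Fsh)$, which is nonzero because $\Phi$ is an equivalence \cite{Muk}. For an isogeny $f$ we have $\Phi f^*=\widehat f_*\Phi$ by \cite[(3.4)]{Muk}, so $\amp f^*\Fsh=\amp\Fsh$. For a rational class $\xi$ we may therefore define
$$\amp\Fsh\tw\xi=\amp([b]^*\Fsh\otimes N),$$
using any $b\geq1$ and any line bundle $N$ of class $b^2\xi$.

\begin{lemma}\label{amp}
Amplitude is unchanged by translations and by pull-back along isogenies. Moreover:
\begin{enumerate}
\item $\amp\Osh_X\tw\xi=\ii(\xi)$ if $\xi$ is non-degenerate;
\item $\amp(\Fsh\boxtimes\Gsh)\tw{\xi\boxtimes\eta}=\amp\Fsh\tw\xi+\amp\Gsh\tw\eta$;
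\item $\amp(\Fsh\otimes\Gsh)\tw{\xi+\eta}\leq\amp\Fsh\tw\xi+\amp\Gsh\tw\eta$ if $\Gsh$ is locally free.
\end{enumerate}
\end{lemma}

\begin{proof}
After pulling back by $[b]$, the twists become line bundles and can be absorbed into the sheaves. The first assertion and (a) are then clear, and (b) is the K\"unneth formula. For (c), we have $\Phi(\Fsh\otimes\Gsh)=\mathrm{R}m_*(\Phi(\Fsh)\boxtimes\Phi(\Gsh))[g]$ by \cite[(3.7)]{Muk}, and the fibers of $m$ have dimension $g$.
\end{proof}

For sheaves of amplitude zero, part (c) is due to Pareschi--Popa \cite{PP}.

For a vector bundle $E$ and a rational class $\xi$, write $E\succeq\xi$ if $\amp E\tw{\epsilon-\xi}=0$ for every ample rational class $\epsilon$. For instance $L\succeq[L]$. As in \cite{Gri}, $E$ satisfies the \emph{index condition} if it has exactly one nonzero cohomology group.

\begin{lemma}\label{index}
Suppose that $E\succeq\xi$.
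\begin{enumerate}
\item If $F\succeq\eta$, then $T_x^*E\otimes F\succeq\xi+\eta$ for all $x\in X$.
\item If $\xi$ is non-degenerate, then $\amp E\leq\ii(\xi)$.
\item If $E^\vee\succeq-\xi'$, and $\xi$ and $\xi'$ are non-degenerate of the same index $i$, then $E$ satisfies the index condition with index $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{amp} gives (a). It also gives $\amp E\leq\ii(\xi-\epsilon)=\ii(\xi)$ for small $\epsilon$, which is (b). In (c) we have $\amp E\leq i$ and $\amp E^\vee\leq g-i$. By Serre duality, every $E\otimes\alpha$ has cohomology only in degree $i$. One of these groups is nonzero, so $\chi(E)\neq0$.
\end{proof}

\subsection{Two thresholds}
For an ample rational class $h$ put
$$\beta(h)=\inf\{t\in\QQ_{>0}:\amp\Ish_0\tw{th}=0\},\qquad \nu(h)=\sup_{B\neq0}\chi(h|_B)^{-1/\dim B},$$
where $B$ runs over abelian subvarieties. The first number is the basepoint-freeness threshold of \cite{JP}. The second is finite, since an ample line bundle has $\chi\geq1$, and it also makes sense for real $h$. Both are homogeneous of degree $-1$. By Lemma \ref{amp}, $\amp\Ish_0\tw{th}=0$ for all rational $t>\beta(h)$, and $\beta(h_1)\leq\beta(h)$ if $h_1-h$ is ample.

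\subsection{Parallel sums}
The next construction is the parallel sum of matrices \cite{AD}. For proportional ample classes it underlies the formulas of \cite{PP}, \cite{JP}, and \cite{AP}.

\begin{proposition}\label{par}
Let $\xi$, $\eta$, and $\zeta=\xi+\eta$ be non-degenerate rational classes. There is a unique non-degenerate rational class $h=\xi:\eta$ with $\phi_h^{-1}=\phi_\xi^{-1}+\phi_\eta^{-1}$. It satisfies $\chi(h)\chi(\zeta)=\chi(\xi)\chi(\eta)$, $\ii(h)+\ii(\zeta)=\ii(\xi)+\ii(\eta)$, and
\begin{equation}\label{diag}
\amp\Ish_\Delta\tw{\xi\boxtimes\eta}=\amp\Ish_0\tw h+\ii(\zeta).
\end{equation}
\end{proposition}

\begin{proof}
Let $u=\phi_\zeta^{-1}\phi_\eta$ and $v=\phi_\zeta^{-1}\phi_\xi$. Then $u+v=1$ and $\phi_\xi u=\phi_\zeta uv=\phi_\eta v$. Put $h=u^*\xi+v^*\eta$. We have
$$\phi_h=(\widehat u+\widehat v)\phi_\zeta uv=\phi_\eta\phi_\zeta^{-1}\phi_\xi,$$
whose inverse is $\phi_\xi^{-1}+\phi_\eta^{-1}$.

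The rational endomorphism $\psi(x,y)=(y+ux,y-vx)$ of $X\times X$ is a product of two shears, so it has degree one. Since $\phi_\xi u=\phi_\eta v$, the class $\psi^*(\xi\boxtimes\eta)$ has no mixed term, and it equals $h\boxtimes\zeta$. This gives the formulas for $\chi$ and $\ii$. Choose $b$ such that $b\psi$ is an isogeny. Its composite with the difference map is $[b]\circ p_1$, so $(b\psi)^*\Ish_\Delta=[b]^*\Ish_0\boxtimes\Osh_X$. Lemma \ref{amp} now gives \eqref{diag}.
\end{proof}

Thus the pair index condition $\ii(\xi+\eta)=\ii(\xi)+\ii(\eta)$ holds exactly when $\xi:\eta$ is ample.

\section{Statement of results and outline of their proof}\label{sec:results}

\subsection{Multiplicities and thresholds}
The first two theorems concern a single ample class.

\begin{theorem}\label{mult}
Let $h$ be an ample real class on $X$. For every subvariety $Z$ of dimension $d$ and every $x\in Z$,
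$$\mult_xZ\leq(2e\,\nu(h))^d\,\frac{(h^d\cdot Z)}{d!}.$$
\end{theorem}

\begin{theorem}\label{thr}
Every ample rational class $h$ on $X$ satisfies
$$\nu(h)\leq\beta(h)\leq 2e^2\log(g+1)\,\nu(h).$$
If $X$ is simple, then also $\beta(h)\leq e(2+\log g)\,\chi(h)^{-1/g}$.
\end{theorem}

Note that $2e^2<15$.

\subsection{A criterion for surjectivity}

\begin{theorem}\label{crit}
Let $(\xi,\eta)$ be a pair of rational classes satisfying the pair index condition, and let $h=\xi:\eta$. For vector bundles $E\succeq\xi$ and $F\succeq\eta$, consider the maps
\begin{equation}\label{cup2}
\H^{\ii(\xi)}(X,T_x^*E)\otimes\H^{\ii(\eta)}(X,F)\xrightarrow{\ \cup\ }\H^{\ii(\xi+\eta)}(X,T_x^*E\otimes F).
\end{equation}
\begin{enumerate}
\item If $\beta(h)<1$, then they are surjective for all $x\in X$. This is the case if $\chi(h|_B)\geq(15\log(g+1))^{\dim B}$ for every nonzero abelian subvariety $B$.
\item If they are surjective for all $x$, and $E$ and $F$ are line bundles of classes $\xi$ and $\eta$, then $\beta(h)\leq1$ and $\chi(h|_B)\geq1$ for every such $B$.
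\end{enumerate}
\end{theorem}

For line bundles, $\chi(h)$ is the dimension of the source of \eqref{cup2} divided by that of the target. On a simple abelian variety, the maps are therefore surjective once this ratio exceeds $(e(2+\log g))^g$.

\subsection{Statement of main result}
Let $(L,M)$ satisfy the pair index condition, and put $h=[L]:[M]$. Let $\mu$ be the smallest positive root of $t\mapsto\chi([L\otimes M]+th)$. If there is none, that is, if $L\otimes M$ is ample, put $1/\mu=0$. For vector bundles $E$ and $F$ put
$$r=\inf\{t\in\QQ_{>0}:\amp G\tw{th}=0\text{ for }G=E,\,E^\vee,\,F,\,F^\vee\}.$$
This number is finite by Serre vanishing. It is zero if $E$ and $F$ are homogeneous.

\begin{theorem}\label{main}
With this notation, let $c$ be a real number with $c\geq\beta(h)$, for example $c=15\log(g+1)\,\nu(h)$. Let $n$ be a positive integer such that
\begin{equation}\label{bound}
n(n-r-c)>\frac{r(r+2c)}{\mu}\qquad\text{and}\qquad n>\frac{2r}{\mu}.
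\end{equation}
Then the maps \eqref{cup} are nonzero and surjective for all $x\in X$, and
$$\mathrm{R}^{\ii(L\otimes M)}p_{1*}\bigl(m^*(L^n\otimes E)\otimes p_2^*(M^n\otimes F)\bigr)$$
is a globally generated vector bundle.
\end{theorem}

Most of the work lies in Theorems \ref{mult} and \ref{thr}. If a subvariety $Z$ has large image in every quotient of $X$, then few copies of $Z$ add up to $X$. Differentiating sections, in the manner of M. Nakamaye \cite{Nak}, then produces a very singular divisor which meets $Z$ properly. Otherwise we lower the degree of $Z$ by deforming $h$, until the problem splits along an abelian subvariety. This step is modeled on an argument for lattices due to Shapira--Weiss \cite{SW} and Regev--Stephens-Davidowitz \cite{RS}.

To pass from multiplicities to $\beta$, we cut down subvarieties as Angehrn--Siu \cite{AS} and Helmke \cite{Hel} do, but we work modulo a Frobenius power of the maximal ideal. The trace of Frobenius then replaces Nadel vanishing, as in the work of Musta\c{t}\u{a}--Schwede \cite{MS}.

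\section{Multiplicities of subvarieties}\label{sec:mult}

\subsection{Sums of subvarieties}
We use two theorems of R. Weissauer \cite[Main Theorem and Vanishing Theorem]{Wei}. Let $K$ be a perverse $\overline\QQ_\ell$-sheaf on an abelian variety over $\overline{\mathbb F}_p$, both defined over a finite field.
\begin{itemize}
\item[(W1)] There is a rank one local system $\mathcal L$ with $\H^j(K\otimes\mathcal L)=0$ for $j\neq0$.
\item[(W2)] If $K$ is simple and has Euler characteristic zero, then $K$ is invariant under translation by a nonzero abelian subvariety.
\end{itemize}
For the next lemma in characteristic zero, compare \cite{Deb}. The idea of using Weissauer's theorems to compute the dimension of a sum is due to Debarre--Moonen \cite{DM}.

\begin{lemma}\label{kneser}
Let $V$ and $W$ be subvarieties of an abelian variety. If $U=V+W$ has finite stabilizer, then $\dim U=\dim V+\dim W$.
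\end{lemma}

\begin{proof}
Spread out over a finitely generated ring and specialize to a general closed point. This preserves geometric integrality, the three dimensions, and the finiteness of the stabilizer. So we may work over $\overline{\mathbb F}_p$.

Let $d=\dim V+\dim W$ and $f=d-\dim U$, and suppose that $f>0$. By the decomposition theorem \cite{BBD}, $K=\mathrm{R}m_*(\IC_V\boxtimes\IC_W)$ is a direct sum of shifted simple perverse sheaves. It is supported on $U$, and its lowest cohomology sheaf $\mathcal H^{-d}(K)$ contains the constant sheaf on $U$. Hence $\IC_U[f]$ is a summand of $K$.

Apply (W1) to $\IC_U\oplus\IC_V\oplus\IC_W$. Since $m^*\mathcal L\cong\mathcal L\boxtimes\mathcal L$, the K\"unneth formula shows that $K\otimes\mathcal L$ has cohomology only in degree $0$. But $\H^0(\IC_U\otimes\mathcal L)$ is a summand of $\H^{-f}(K\otimes\mathcal L)$. So $\IC_U\otimes\mathcal L$ has no cohomology at all. Twisting by $\mathcal L$ preserves Euler characteristics, so (W2) applies to $\IC_U$ and contradicts the finiteness of the stabilizer.
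\end{proof}

Call a subvariety $Z\subseteq X$ of dimension $d\geq1$ \emph{balanced} if, for every abelian subvariety $B$, its image in $X/B$ has dimension at least $(d/g)\dim X/B$.

\begin{lemma}\label{sum}
If $Z$ is balanced, then the sum of $k=\lceil g/d\rceil$ copies of $Z$ is $X$.
\end{lemma}

\begin{proof}
Let $U$ be this sum and let $B$ be the reduced identity component of its stabilizer. Denote images in $Y=X/B$ by a bar. Then $\overline U$ has finite stabilizer, and hence so does every sum of at most $k$ copies of $\overline Z$. By Lemma \ref{kneser}, $\dim\overline U=k\dim\overline Z\geq\dim Y$. So $\overline U=Y$, which forces $Y=0$ and $U=X$.
\end{proof}

\begin{lemma}\label{diff}
Suppose that the sum of $k$ copies of a subvariety $Z$ is $X$. Let $A$ be an ample line bundle and let $0<t<(A^g)^{1/g}/k$. Then, for $n\gg0$, some $D\in|A^n|$ with $\mult_0D\geq nt$ does not contain $Z$.
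\end{lemma}

\begin{proof}
For $n\gg0$, a dimension count gives a nonzero $s\in\H^0(X,A^{n-2})$ with $\ord_0s\geq knt$. Choose $z_1,\dots,z_k\in Z$ such that $s$ does not vanish at their sum. The order of $s$ must drop by at least $nt$ from some partial sum to the next. After translating, we obtain a section $s$ of a line bundle $N$ of class $(n-2)[A]$, and a point $z\in Z$, such that
$$\ord_0s-j\geq nt,\qquad\text{where } j=\ord_zs.$$

Let $X_j$ be the subscheme defined by $\Ish_0^{j+1}$, and let $P=p_{1*}(m^*N|_{X\times X_j})$. The section $m^*s$ gives a section $\widetilde s$ of $P$. Its value at $z$ is the $j$-jet of $s$ at $z$, which is nonzero. Its order at $0$ is at least $\ord_0s-j$.

The powers of $\Ish_0$ exhibit $P$ as an iterated extension of copies of $N$. The line bundle $N^{-1}\otimes A^n$ has class $2[A]$, so it is globally generated and has no $\H^1$. Hence $P^\vee\otimes A^n$ is globally generated, and some map $P\to A^n$ does not kill $\widetilde s(z)$. The image of $\widetilde s$ defines $D$.
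\end{proof}

\subsection{Splitting along an abelian subvariety}\label{split}
Let $\iota\colon B\to X$ be a proper nonzero abelian subvariety, with quotient $\pi\colon X\to Y$. For an ample rational class $h$, let $\rho=\phi_{h|_B}^{-1}\widehat\iota\,\phi_h\in\Hom(X,B)_\QQ$ be the orthogonal projection. Poincar\'e reducibility gives
$$h=h'+\pi^*h'',\qquad h'=\rho^*(h|_B),$$
where $h'$ is nef, $h'|_B=h|_B$, and $h''$ is ample on $Y$. As $h'$ is pulled back from $B$, its powers beyond $\dim B$ are numerically zero. Expanding the top power of $h$ on an abelian subvariety $C\supseteq B$ therefore gives
\begin{equation}\label{chi}
\chi(h|_C)=\chi(h|_B)\,\chi(h''|_{C/B}).
\end{equation}
The formulas for $h'$ and $h''$ are continuous on the real ample cone, so all of this extends to real ample $h$. There $h''$ is ample because it is nef and $\chi(h'')>0$.

Put $\kappa=2e$. Say that $h$ \emph{bounds multiplicities} if
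\begin{equation}\label{bm}
\mult_0Z\leq\kappa^d(h^d\cdot Z)/d!
\end{equation}
for all $d\geq0$ and all effective $d$-cycles $Z$. It is enough to check this for subvarieties through $0$. We will use the inequality $\mult_0(D\cdot Z)\geq\mult_0D\cdot\mult_0Z$, valid for an effective divisor $D$ meeting $Z$ properly \cite[\S 12.4]{Ful}.

\begin{lemma}\label{fib}
If $h|_B$ and $h''$ bound multiplicities, then so does $h$.
\end{lemma}

\begin{proof}
Let $Z\ni0$ be a subvariety of dimension $d$. We may assume that $Z\not\subseteq B$. Let $\widetilde Y$ be the blow-up of $Y$ at $0$, with exceptional divisor $G_Y$. Then $\widetilde X=X\times_Y\widetilde Y$ is the blow-up of $X$ along $B$. Let $\tau\colon\widetilde X\to X$ and $\widetilde\pi\colon\widetilde X\to\widetilde Y$ be the projections, and let $G=\widetilde\pi^*G_Y$. We omit pull-backs of divisor classes from the notation.

We run the St\"uckrad--Vogel intersection algorithm. Fix a very ample divisor $H$ on $Y$, and let $D_1,\dots,D_d$ be the preimages in $X$ of general members of $|H|$ through $0$. Then $\tau^*D_j=\widetilde D_j+G$, where $\widetilde D_j$ moves in a linear system without base points. Let $\widetilde Z_0$ be the strict transform of $Z$, and put $\widetilde Z_j=\widetilde D_j\cdot\widetilde Z_{j-1}$. By generality these intersections are proper, and no component of $\widetilde Z_j$ lies in $G$.

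The cycles $Z_j=\tau_*\widetilde Z_j$ and $S_j=\tau_*(G\cdot\widetilde Z_{j-1})$ are effective of dimension $d-j$, and $D_j\cdot Z_{j-1}=Z_j+S_j$. So $\mult_0Z_{j-1}\leq\mult_0Z_j+\mult_0S_j$. The cycle $S_j$ lies on $B$, and $Z_d$ misses $B$. The hypothesis on $h|_B$ thus gives
\begin{equation}\label{vogel}
\mult_0Z\leq\sum_{j=1}^d\mult_0S_j\leq\sum_{j=1}^d\frac{\kappa^{d-j}}{(d-j)!}\,(h'^{\,d-j}\cdot S_j).
\end{equation}

We claim that every nef class $\zeta$ on $X$ satisfies
\begin{equation}\label{segre}
(\zeta^{d-j}\cdot S_j)\leq\frac{\kappa^j}{j!}\,(\zeta^{d-j}\cdot h''^{\,j}\cdot Z).
\end{equation}
By continuity and homogeneity we may take $\zeta$ very ample. Then $\widetilde\pi_*(\zeta^{d-j}\cdot\widetilde Z_0)$ is represented by an effective $j$-cycle $W$ on $\widetilde Y$. As $H$ is trivial on $G$, the projection formula turns \eqref{segre} into
$$(G_Y\cdot(-G_Y)^{j-1}\cdot W)\leq\kappa^j(h''^{\,j}\cdot W)/j!.$$
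We check this for each component of $W$. For a component inside $G_Y$, the left side is negative and the right side is zero. For any other component, the left side is the multiplicity at $0$ of its image in $Y$, see \cite[\S 4.3]{Ful}, and the hypothesis on $h''$ applies. This proves the claim.

Insert \eqref{segre}, with $\zeta=h'$, into \eqref{vogel}. The binomial expansion of $(h'+h'')^d\cdot Z$ then gives \eqref{bm}.
\end{proof}

\subsection{Proof of Theorem \ref{mult}}
After translating and scaling, we must show that an ample real class $h$ with $\nu(h)\leq1$ bounds multiplicities. We argue by induction on $g$.

Suppose first that $\chi(h|_B)=1$ for some proper nonzero abelian subvariety $B$. Then $\nu(h|_B)\leq1$, and $\nu(h'')\leq1$ by \eqref{chi}. The induction hypothesis and Lemma \ref{fib} finish the proof. We call this the \emph{split case}.

In general we prove \eqref{bm} by a second induction, on $d$. The case $d=0$ is trivial, so let $Z\ni0$ be a subvariety of dimension $d\geq1$.

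\emph{Case 1: $Z$ is balanced.} Let $h_1$ be a rational class with $h_1-h$ ample. Then $(h_1^g)^{1/g}>(g!)^{1/g}>g/e$, and $\lceil g/d\rceil\leq2g/d$. By Lemmas \ref{sum} and \ref{diff}, there is an effective $\QQ$-divisor $D$ of class $h_1$, not containing $Z$, with $\mult_0D\geq d/\kappa$. By induction on $d$,
$$\frac d\kappa\mult_0Z\leq\mult_0(D\cdot Z)\leq\frac{\kappa^{d-1}}{(d-1)!}\,(h^{d-1}\cdot h_1\cdot Z).$$
Letting $h_1$ tend to $h$ gives \eqref{bm}.

\emph{Case 2: $Z$ is not balanced.} Choose $B$, of dimension $b$, such that $\dim\pi(Z)<d(g-b)/g$. Then $0<b<g$. For $t\geq1$ consider the ample class
$$h_t=t^{\,b-g}h'+t^{\,b}\pi^*h''.$$
It has $\chi(h_t)=\chi(h)$, while $\chi(h_t|_B)\to0$ as $t\to\infty$. In the expansion of $(h_t^d\cdot Z)$, the term with $j$ factors $\pi^*h''$ is nonnegative, vanishes unless $j\leq\dim\pi(Z)$, and carries the power $t^{\,gj-(g-b)d}$. Hence $(h_t^d\cdot Z)\leq(h^d\cdot Z)$.

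Let $\omega(t)$ be the infimum of $\chi(h_t|_C)$ over proper nonzero abelian subvarieties $C$. Fix a basis of $\mathrm{N}^1(X)_\RR$ consisting of ample line bundles. The function $t\mapsto\chi(h_t|_C)$ depends only on the degrees of $C$ against the monomials in this basis. These degrees are positive integers, and they are bounded when $t$ and $\chi(h_t|_C)$ are bounded. So $\omega$ is locally the minimum of finitely many of these continuous functions.

As $\omega(1)\geq1$ and $\omega(t)\to0$, there is $t\geq1$ with $\omega(t)=1$. For this $t$ we have $\nu(h_t)\leq1$, and $h_t$ is in the split case. So \eqref{bm} holds for $h_t$ and $Z$, and therefore for $h$ and $Z$. \qed

\section{Frobenius and the basepoint-freeness threshold}\label{sec:frob}

\begin{proposition}\label{frob}
Let $A$ be an ample line bundle on $X$, and let $0<\sigma_1\leq\dots\leq\sigma_g$ be real numbers. Suppose that, for every subvariety $Z\ni0$ of dimension $d\geq1$, some power $A^n$, $n\geq1$, has a section whose restriction to $Z$ is nonzero and vanishes to order at least $n\sigma_d$ at $0$. Then
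$$\beta([A])\leq\Sigma:=\frac1{\sigma_1}+\dots+\frac1{\sigma_g}.$$
\end{proposition}

\begin{proof}
Let $(R,\mm)$ be the local ring of $X$ at $0$. Trivialize $A$ at $0$, and regard sections of $A^n$ as elements of $R$ \emph{of degree $n$}.

\emph{Step 1: a finite set of data.} For a prime $\pp\subset R$ with $\dim R/\pp=d\geq1$, choose:
\begin{itemize}
\item[(i)] a section $s\notin\pp$, of degree $n\geq1$, and an integer $k\geq n\sigma_d$ with $s\in\pp+\mm^k$;
\item[(ii)] elements $y_1,\dots,y_d\in\mm$ and an integer $a\geq0$ with $\mm^{a+1}\subseteq(y_1,\dots,y_d)\mm^a+\pp$;
\item[(iii)] primes $\pp_1,\dots,\pp_l$ of dimension $d-1$, with repetitions allowed, such that $\pp_1\cdots\pp_l\subseteq\pp+(s)$, together with finitely many sections generating each $\pp_j$.
\end{itemize}
Here (i) is the hypothesis, (ii) is Noether normalization for the associated graded ring of $R/\pp$, and (iii) uses the minimal primes over $\pp+(s)$. Make these choices for $\pp=0$, then for the primes produced in (iii), and so on down to $\mm$. Only finitely many primes occur. Below, $O(1)$ denotes a quantity bounded in terms of these data.

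\emph{Step 2: reaching the socle.} Assume that the characteristic is $p>0$, and let $q$ be a power of $p$. Let $\mm^{[q]}$ be the ideal generated by the $q$th powers of elements of $\mm$. For nonzero $u\in R/\mm^{[q]}$, let $\lambda(u)$ be the largest $j$ with $\mm^ju\neq0$. We construct sections $u_g=1,u_{g-1},\dots,u_0$ such that, in $R/\mm^{[q]}$, the element $u_d$ is nonzero and is killed by one of our primes of dimension $d$. Write $\lambda_d=\lambda(u_d)$.

Suppose that $u_d$ is killed by $\pp$, with $d\geq1$, and compute in $R/\mm^{[q]}$. By (ii), $\mm^{a+dq}\subseteq(y_1,\dots,y_d)^{dq}+\pp\subseteq\mm^{[q]}+\pp$. Hence
\begin{equation}\label{loewy}
\lambda_d\leq dq+O(1).
\end{equation}
Let $i\geq0$ be maximal with $s^iu_d\neq0$. Then $\pp+(s)$ kills $s^iu_d$, so there is a least $j\geq1$ with $\pp_1\cdots\pp_js^iu_d=0$. Choose a product $w$ of generators of $\pp_1,\dots,\pp_{j-1}$, one from each, such that $u_{d-1}:=ws^iu_d$ is nonzero. It is killed by $\pp_j$. By (i) it lies in $\mm^{ik}u_d$, so $\lambda_{d-1}\leq\lambda_d-ik$. Therefore
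$$\deg u_{d-1}-\deg u_d=in+O(1)\leq\frac{\lambda_d-\lambda_{d-1}}{\sigma_d}+O(1).$$
We have $\lambda_0=0$. Put $1/\sigma_{g+1}=0$, sum by parts, and use \eqref{loewy} to get
\begin{equation}\label{deg}
\deg u_0\leq\sum_{d=1}^g\lambda_d\Bigl(\frac1{\sigma_d}-\frac1{\sigma_{d+1}}\Bigr)+O(1)\leq q\Sigma+O(1).
\end{equation}
Since $u_0$ is killed by $\mm$, it generates the socle of $R/\mm^{[q]}$. In local coordinates, this socle is spanned by $(x_1\cdots x_g)^{q-1}$.

\emph{Step 3: taking the trace.} Let $t>\Sigma$ be a rational number whose denominator $b$ is prime to $p$, and let $N$ be any line bundle of class $b^2t[A]$. The line bundle $N^q\otimes[b]^*A^{-\deg u_0}$ has class $b^2(qt-\deg u_0)[A]$. By \eqref{deg}, this multiple tends to infinity with $q$. So, for $q\gg0$ and any $z$ in the reduced group $X[b]$, the bundle has a section $w$ which is nonzero at $z$ and vanishes at the other points $z'$ of $X[b]$. Since $[b]$ is \'etale, the section $w\cdot[b]^*u_0$ of $N^q$ generates the socle modulo $\mm_z^{[q]}$ and lies in each $\mm_{z'}^{[q]}$.

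Let $\mathrm{Fr}$ be the $q$th power Frobenius. As $\omega_X$ is trivial, the trace $\mathrm{Fr}_*\omega_X\to\omega_X$ gives a map $\mathrm{Fr}_*N^q\to N$. The trace sends $\mm_y^{[q]}\omega_X$ into $\mm_y\omega_X$ at every point $y$, and sends $(x_1\cdots x_g)^{q-1}dx_1\wedge\dots\wedge dx_g$ to $dx_1\wedge\dots\wedge dx_g$. We obtain a section of $N$ which is nonzero at $z$ and vanishes at each $z'$. Thus $\H^0(X,N)\to\H^0(N|_{X[b]})$ is surjective, and $[b]^*\Ish_0\otimes N$ has no higher cohomology. This proves $\amp\Ish_0\tw{t[A]}=0$. Such $t$ approach $\Sigma$, so $\beta([A])\leq\Sigma$.

\emph{Step 4: characteristic zero.} Fix a rational $t>\Sigma$ with denominator $b$. Steps 2 and 3 use only the finitely many sections and inclusions of ideals chosen in Step 1. They do not use that the ideals are prime. These data spread out over a finitely generated ring in which $b$ is invertible, so $\amp\Ish_0\tw{t[A]}=0$ on some closed fiber. By semicontinuity and the properness of the dual abelian scheme, the same holds on $X$.
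\end{proof}

\begin{proof}[Proof of Theorem \ref{thr}]
We may assume that $h=[A]$. Suppose that $\amp\Ish_0\tw{th}=0$, and let $N$ have class $b^2th$. Then sections of $N$ surject onto the scheme $X[b]$. So sections of $N|_B$ surject onto $B[b]$, for every abelian subvariety $B$. Comparing dimensions gives $\chi(th|_B)\geq1$. Hence $\nu(h)\leq\beta(h)$.

For the upper bound put $\sigma_d=(d+1)/(2e^2\nu(h))$. Let $Z\ni0$ be a subvariety of dimension $d\geq1$. Since $d!>((d+1)/e)^d$, Theorem \ref{mult} gives $(h^d\cdot Z)>\sigma_d^d\mult_0Z$. For $n\gg0$, a dimension count gives a nonzero section of $A^n|_Z$ of order at least $n\sigma_d$ at $0$, and this section extends to $X$. By Proposition \ref{frob},
$$\beta(h)\leq2e^2\nu(h)\sum_{d=1}^g\frac1{d+1}\leq2e^2\log(g+1)\,\nu(h).$$

If $X$ is simple, then every such $Z$ is balanced. By Lemmas \ref{sum} and \ref{diff} we may take $\sigma_d=\theta(h^g)^{1/g}/\lceil g/d\rceil$, for any $0<\theta<1$. The last assertion follows because $\sum_d\lceil g/d\rceil\leq g(2+\log g)$ and $(h^g)^{1/g}\geq(g/e)\chi(h)^{1/g}$.
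\end{proof}

\section{Proof of the results on cup-product maps}\label{sec:proof}

\subsection{Proof of Theorem \ref{crit}}
Put $i=\ii(\xi)$ and $j=\ii(\eta)$. By Lemma \ref{index}, $\amp E\leq i$ and $\amp F\leq j$. So the K\"unneth formula identifies the source of \eqref{cup2} with $\H^{i+j}(X\times X,T_x^*E\boxtimes F)$, and shows that the higher cohomology groups of this bundle vanish. The cup-product is restriction to the diagonal. Its cokernel is therefore
\begin{equation}\label{coker}
\H^{i+j+1}(X\times X,\Ish_\Delta\otimes(T_x^*E\boxtimes F)).
\end{equation}

(a) Choose a rational $t$ with $\beta(h)<t<1$. Put $\xi'=\xi-\epsilon$ and $\eta'=\eta-\epsilon$, for a small ample rational class $\epsilon$. By continuity, $\ii(\xi'+\eta')=i+j$ and $(\xi':\eta')-th$ is ample. Hence $\amp\Ish_0\tw{\xi':\eta'}=0$, and \eqref{diag} gives $\amp\Ish_\Delta\tw{\xi'\boxtimes\eta'}=i+j$. Both $T_x^*E\tw{-\xi'}$ and $F\tw{-\eta'}$ have amplitude zero. By Lemma \ref{amp}, the sheaf in \eqref{coker} has amplitude at most $i+j$, so the cokernel vanishes. The numerical condition implies $\beta(h)<1$ by Theorem \ref{thr}.

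(b) Since $\xi$ and $\eta$ are non-degenerate, every twist of $E\boxtimes F$ by $\Pic^0(X\times X)$ becomes some $T_x^*E\boxtimes F$ after a diagonal translation. The sheaf in \eqref{coker} has no cohomology in degree $i+j+1$ by hypothesis. It has none in higher degrees, because $T_x^*E\otimes F$ has index $i+j$. So $\amp\Ish_\Delta\tw{\xi\boxtimes\eta}\leq i+j$. By \eqref{diag} and Theorem \ref{thr}, $\nu(h)\leq\beta(h)\leq1$. \qed

\subsection{Proof of Theorem \ref{main}}
The inequalities \eqref{bound} are strict, so we may increase $r$ and $c$ slightly and assume that they are rational, that $c>\beta(h)$, and that $E,E^\vee,F,F^\vee\succeq-rh$. Note that $n>r+c$.

Put $u=\phi_h^{-1}\phi_L$ and $v=\phi_h^{-1}\phi_M$. Then $u^{-1}+v^{-1}=1$, so $v\in\QQ[u]$ and $s:=u+v=uv$. The eigenvalues of an element of $\QQ[u]$ are its images under the homomorphisms $\QQ[u]\to\RR$. Fix one of these, and regard $u$, $v$, and $s$ as real numbers. There are two possibilities:
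\begin{itemize}
\item[(I)] $u,v>1$ and $s\geq4$;
\item[(II)] $u$ and $v$ have opposite signs, and $s\leq-\mu$.
\end{itemize}

For $|t|\leq r$, the numbers $nu+t$, $nv+t$, and $ns+2t$ are nonzero. In case (I) this follows from $n>r$. In case (II) it follows from $n\mu>2r$ and
\begin{equation}\label{nondeg}
(nu+t)(nv+t)=n(n+t)s+t^2\leq r^2-\mu n(n-r)<0.
\end{equation}
Hence the classes $n[L]\pm rh$, $n[M]\pm rh$, and $n[L\otimes M]\pm2rh$ are non-degenerate, of indices $\ii(L)$, $\ii(M)$, and $\ii(L\otimes M)$. By Lemma \ref{index}, the three bundles in \eqref{cup} satisfy the index condition with these indices, for all $x$. In particular, the target of \eqref{cup} is nonzero.

Put $\xi=n[L]-rh$ and $\eta=n[M]-rh$. Then $L^n\otimes E\succeq\xi$ and $M^n\otimes F\succeq\eta$, and $(\xi,\eta)$ satisfies the pair index condition. The eigenvalues of $\phi_h^{-1}\phi_{\xi:\eta}-c$ are the numbers
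\begin{equation}\label{eig}
\frac{(nu-r)(nv-r)}{ns-2r}-c=\frac{n(n-r-c)s+r(r+2c)}{ns-2r}.
\end{equation}
On the right, numerator and denominator are both positive in case (I). They are both negative in case (II), by \eqref{bound}. So $(\xi:\eta)-ch$ is ample, and $\beta(\xi:\eta)\leq\beta(h)/c<1$. By Theorem \ref{crit}, the maps \eqref{cup} are surjective. Given the index conditions proved above, the assertion about the direct image follows from \cite[Proposition 5.1 and Corollary 5.3]{Gri}. \qed

\section{Examples}\label{sec:ex}

\subsection{The first inequality in \eqref{bound} is sharp}
Let $X=C\times C$ for an elliptic curve $C$. Via the product principal polarization, symmetric rational $2\times2$ matrices define rational classes, and integral matrices come from line bundles. For an integer $D\geq2$, take the pair of \cite[\S 7.1]{Gri}:
$$[L]=\begin{pmatrix}-D-2&1\\1&0\end{pmatrix},\quad [M]=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad h=\frac1D\begin{pmatrix}D+1&-1\\-1&1\end{pmatrix}.$$
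Then $[L\otimes M]=-Dh$, so $\mu=D$ and $s=-D$. In the coordinates $(x,x-y)$, the class $h$ is a product of classes of degrees $1$ and $1/D$. Riemann--Roch on $C$ and the K\"unneth formula give $\beta(h)=D$.

Let $E=F=(L\otimes M)^k$ with $1\leq k<D$, so that $r=kD$. With $c=D$, the first inequality in \eqref{bound} reads $n(n-(k+1)D)>k(k+2)D$. It holds exactly for
$$n\geq(k+1)(D+1),$$
and it implies the second. For $n=(k+1)(D+1)-1$ it is strictly reversed, while \eqref{nondeg} and $n\mu>2r$ still hold. So the classes $\xi$ and $\eta$ of $L^n\otimes E$ and $M^n\otimes F$ have index $1$ and satisfy the pair index condition. By \eqref{eig}, $\xi:\eta=th$ with $0<t<D$, so $\beta(\xi:\eta)>1$. By Theorem \ref{crit} (b), some map \eqref{cup} is not surjective.

\subsection{The second inequality in \eqref{bound} is sharp}
Let $\Theta$ have degree one on an elliptic curve. Take $L=\Theta^{-2}$, $M=\Theta$, and $E=F=\Theta^k$ with $k\geq1$. Then $h=2[\Theta]$, $\beta(h)=\mu=1/2$, and $r=k/2$. With $c=1/2$, the first inequality holds for all $n>k$, and the second reads $n>2k$. For $n=2k$ and general $x$, the target of \eqref{cup} is the cohomology of a nontrivial line bundle of degree zero. The map is therefore zero.

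\subsection{The classical case}
F. Caucci proved, in every characteristic, that an ample line bundle $L$ with $\beta([L])<1/(k+2)$ satisfies property $N_k$ \cite[Theorem 1.1]{Cau}. By Theorem \ref{thr}, $L$ satisfies $N_k$ whenever
$$h^0(B,L|_B)\geq\bigl(15(k+2)\log(g+1)\bigr)^{\dim B}$$
for every nonzero abelian subvariety $B$. Up to a factor of order $\log(g+1)$, this extends Jiang's criterion \cite{Jia} to positive characteristic.

\end{document}
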